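\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rk}}

\title{The maximal total Betti number of an intersection of three real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, the largest total Betti number of an arbitrary intersection of three quadrics in $\RP^n$. For $n\geq5$ it is $n^2-1$ if $n$ is odd and $n^2-4$ if $n$ is even. For $k\geq3$ quadrics we prove the upper bound $\frac{2^{k-2}}{(k-1)!}n^{k-1}+O(n^{k-2})$ conjectured by Lerario.
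\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the common zero set of $k$ real quadratic forms in $\RP^n$, and let $b(X)$ be the sum of its Betti numbers\footnote{Coefficients are in $\Z_2$ unless we say otherwise.}. We are interested in the maximum $B(k,n)$ of $b(X)$ over all such sets. For a smooth complete intersection, Smith's inequality gives $b(X)\leq\beta(k,n)$, where $\beta(k,n)$ is the total Betti number of a smooth complete intersection of $k$ quadrics in $\CP^n$. Singular intersections can do better: for odd $n$ one has $B(2,n)=2n$, whereas $\beta(2,n)=2n-2$ (see \cite{Le2}).

The first bound on $B(k,n)$ polynomial in $n$ is due to Barvinok \cite{Ba}; it was refined by Basu and Kettner \cite{BaKe}. For three quadrics Lerario \cite{Le1} obtained
$$B(3,n)\leq n(n+1),$$
using the spectral sequence of Agrachev and Lerario \cite{AgLe}. He then proved in \cite{Le2} that $B(k,n)\leq O(n)^{k-1}$ for every $k$, and conjectured that $B(k,n)$ and $\beta(k,n)$ agree up to $O(n^{k-2})$. Basu and Rizzie \cite{BaRi} computed the leading coefficient of $\beta(k,n)$, which takes care of smooth complete intersections. Smooth intersections of three quadrics were studied by Degtyarev, Itenberg and Kharlamov \cite{DeItKh}, and by Krasnov \cite{Kr}, who constructed examples for which Smith's inequality is an equality.

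Our main result is the exact value of $B(3,n)$:
$$B(3,n)=\begin{cases}n^2-1&\text{for odd }n\geq3,\\ n^2-4&\text{for even }n\geq6,\end{cases}$$
the remaining values being $B(3,1)=2$, $B(3,2)=4$ and $B(3,4)=14$. Thus $B(3,n)=\beta(3,n)$ for $n\geq5$: in contrast with the case of two quadrics, nothing is gained by allowing singularities or excess dimension.

For any number $2\leq k\leq n$ of quadrics we prove
$$B(k,n)\leq\beta(0,n)+\beta(1,n)+\cdots+\beta(k,n).$$
For fixed $k\geq3$ the right hand side is $\frac{2^{k-2}}{(k-1)!}n^{k-1}+O(n^{k-2})$. This is the upper bound in Lerario's conjecture; the general argument of \cite{Le2} gives a leading coefficient at least $(k-1)!$ times larger. We do not prove the matching lower bound for $k\geq4$ (see Remark \ref{rem:conj}).

Let us describe the argument for three quadrics. The degenerate forms in their span make up a plane curve of degree $n+1$, the \emph{spectral curve}. In \cite{Le1} its double cover is perturbed to a smooth curve on $S^2$. The perturbation destroys the antipodal symmetry, and this costs a term linear in $n$. We keep the singular plane curve instead, and smooth, in a purely topological way, only the real nodes at which the corank is two. Each of the other singular points lowers the Harnack bound of the curve, and each extra component raises it. Since different components must meet, the first effect compensates for the second. For $k$ quadrics we avoid the spectral variety altogether and apply Smith's inequality to a hypersurface of $S^{k-1}\times\RP^n$.

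\section{General settings}

Throughout the paper $N=n+1$, and $\overline m\in\{0,1\}$ is the residue of the integer $m$ modulo $2$. By Smith's inequality we mean that the fixed set of an involution of a finite complex $Y$ has total Betti number at most $b(Y)$.

Let $X_{k,n}$ be a smooth complete intersection of $k\leq n$ quadrics in $\CP^n$. By the Lefschetz theorem, $\beta(k,n)$ equals $\chi(X_{k,n})$ if $n-k$ is even and $2(N-k)-\chi(X_{k,n})$ if $n-k$ is odd. Hirzebruch's formula
$$\sum_{n\geq k}\chi(X_{k,n})z^n=\frac1{(1-z)^2}\Big(\frac{2z}{1+z}\Big)^k$$
then gives $\beta(3,n)=n^2-1$ for odd $n$ and $\beta(3,n)=n^2-4$ for even $n$. It also gives $\beta(k,n)=O(n)$ for $k\leq2$ and, as in \cite{BaRi},
\begin{equation}\label{eq:beta}
\beta(k,n)=\frac{2^{k-2}}{(k-1)!}n^{k-1}+O(n^{k-2}),\qquad k\geq3.
\end{equation}

Let $q_1,\ldots,q_k$ be arbitrary quadratic forms on $\R^N$, with symmetric matrices $Q_1,\ldots,Q_k$ and common zero set $X\subset\RP^n$. For $\omega\in S^{k-1}$ we write $Q(\omega)=\sum\omega_iQ_i$ and denote the eigenvalues of this matrix by $\lambda_1(\omega)\geq\cdots\geq\lambda_N(\omega)$. We set $\Omega^j=\{\lambda_j>0\}$, a subset of the boundary of the unit ball $\mathbb B^k$. We use Theorems A and B of \cite{AgLe} in the following form.

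\begin{teo}[Agrachev--Lerario]\label{AL}
There is a first quadrant cohomology spectral sequence converging to $H_{n-*}(X)$, with $E_2^{i,j}=H^i(\mathbb B^k,\Omega^{j+1})$ for $0\leq j\leq n$ and no other rows. The differential $d_2$ vanishes on the $j$-th row if the bundle of positive eigenspaces over $\Omega^j\setminus\Omega^{j+1}$ is orientable.
\end{teo}

Until the last section we take $k=3$. Let $f(\omega)=\det Q(\omega)$. If $f\not\equiv0$, let $C\subset\CP^2$ be its zero set and $C_\R$ the real part of $C$. For $P\in\CP^2$ we put $\kappa(P)=\dim\ker Q(P)$. The determinant of a square matrix of linear forms vanishes at each point to order at least the corank, so $\kappa(P)$ is at most the multiplicity of $f$ at $P$.

Consider the sets $Z_j=\{\lambda_j=0\}\subset S^2$. Let $s_j=0$ if $Z_j$ is empty, $s_j=2$ if $\lambda_j$ takes both signs, and $s_j=1$ otherwise. We define
$$s=\sum_{j=1}^Ns_j,\qquad T=\frac12\sum_{j=1}^Nb(Z_j).$$

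\begin{lemma}\label{formula}
We have $b(X)\leq\rk E_2=N-s+T$. Moreover $s_j=s_{N+1-j}$. If $f\not\equiv0$, then $s$ is even, and for odd $N$ the middle eigenvalue takes both signs.
\end{lemma}

\begin{proof}
For $S\subset S^2$ let $\tilde b(S)=\rk H^*(\mathbb B^3,S)$. This is $b(S)-1$ if $S\neq\emptyset$, and $1$ otherwise. We claim that
$$\tilde b(\{\lambda_j>0\})+\tilde b(\{\lambda_j<0\})=b(Z_j)+2-2s_j.$$
If $Z_j$ is empty or the whole sphere, both sides equal $2$. Otherwise the claim follows from Alexander duality, which gives $b(S^2\setminus Z_j)=b(Z_j)$. Since $\lambda_j(-\omega)=-\lambda_{N+1-j}(\omega)$, the left hand sides add up to $2\rk E_2$, and $s_j=s_{N+1-j}$. For odd $N$ the middle eigenvalue is an odd function, and it is not identically zero if $f\not\equiv0$.
\end{proof}

For a compact polyhedron $Y\subset\RP^2$ let $\hat Y$ be its preimage in $S^2$, and put $\hat b(Y)=\frac12b(\hat Y)$. The Gysin sequence gives $\hat b(Y)\leq b(Y)$, and $\hat b(Y)\leq b(Y)-1$ if the covering $\hat Y\to Y$ is nontrivial.

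\section{Preliminaries on singular points}

Let $\Gamma\subset\CP^2$ be a real curve and $\cN$ a set of real nodes (ordinary double points) of $\Gamma$. Near each of them $\Gamma$ is given, in coordinates compatible with conjugation, by $z_1^2\pm z_2^2=0$. Replace this equation by $z_1^2\pm z_2^2=\eps\phi$, where $\phi$ is a conjugation invariant cut-off function equal to $1$ near the node, and $\eps$ is a small real number of either sign. We call the resulting set $\Gamma'$ a \emph{smoothing of $\Gamma$ at $\cN$}. It need not be algebraic. It is invariant under conjugation, and topologically it is obtained by replacing the two discs at each node of $\cN$ with an annulus.

Assume $f\not\equiv0$. We call a real point $P$ \emph{removable} if $f$ has an ordinary double point at $P$ and $\kappa(P)=2$. The Mayer--Vietoris part of the next proof follows the comparison between index sets and corank strata made in \cite{Le2}.

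\begin{lemma}\label{smoothing}
Let $\cN$ be the set of removable points and $D_r=\{P\in\RP^2\setminus\cN\,|\,\kappa(P)\geq r\}$. There is a smoothing $C'$ of $C$ at $\cN$ such that
$$T\leq\hat b(C'_\R)+\sum_{r\geq2}\hat b(D_r).$$
If some removable point has real branches, then at least two of the $\lambda_j$ take both signs.
\end{lemma}

\begin{proof}
Near a point of $S^2$ over $P\in\cN$, the matrix $Q(\omega)$ is congruent to the direct sum of an invertible matrix, with $p$ positive eigenvalues say, and a $2\times2$ matrix $M$ vanishing at that point. The determinant of the linear part of $M$ is a nondegenerate quadratic form.

Suppose the branches at $P$ are real. They cut out four sectors, and $M$ is positive definite on one of them, negative definite on the opposite one, and indefinite on the other two. So $\lambda_{p+1}$ and $\lambda_{p+2}$ take both signs. Locally $Z_{p+2}$ is the boundary of the positive sector and $Z_{p+1}$ is the boundary of the negative one. We choose the smoothing that pushes each of these two arcs into its sector.

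Suppose the branches are not real. Then each of the two points over $P$ is isolated in both $Z_{p+1}$ and $Z_{p+2}$. We choose the smoothing that creates an oval. At each of the two points, we delete the point from both sets and add the new circle to one of them.

We obtain sets $Z_j'$ with $b(Z'_j)=b(Z_j)$, and the indices $j$ for which $Z'_j$ contains a given point are still consecutive. Put $Z_j^r=Z'_j\cap\cdots\cap Z'_{j+r-1}$. Then $(Z^r_1\cup\cdots\cup Z^r_j)\cap Z^r_{j+1}=Z_j^{r+1}$. Repeated use of the inequality $b(Y)+b(Y')\leq b(Y\cup Y')+b(Y\cap Y')$ gives
$$\sum_jb(Z_j^r)\leq b\Big(\bigcup_jZ_j^r\Big)+\sum_jb(Z_j^{r+1}).$$
The union is the preimage of $C'_\R$ for $r=1$ and of $D_r$ for $r\geq2$. It remains to sum over $r$.
\end{proof}

When $n$ is even and $C$ is only mildly singular, the rank of $E_2$ can exceed the bound we are aiming at. In this case we work with the complex zero set $X_\C$.

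\begin{lemma}\label{mild}
Let $n\geq4$ be even. If $f$ is irreducible over $\C$ and has multiplicity at most two at every point of $\CP^2$, then $b(X)\leq b(X_\C)\leq n^2-4$.
\end{lemma}

\begin{proof}
The differentials of the $q_i$ are dependent at $x\in X_\C$ if and only if $Q(P)x=0$ for some $P\in C$. If $\kappa(P)=1$, the gradient of $f$ at $P$ is a nonzero multiple of $(q_1(x),q_2(x),q_3(x))=0$. So $P$ is in any case one of the finitely many singular points of $C$. If $\kappa(P)=2$, the $q_i$ do not all vanish identically on $\ker Q(P)$, for otherwise $f$ would have multiplicity at least three at $P$. Hence there are finitely many such points $x$.

A line transversal to $C$ is a pencil of quadrics whose base locus $W$ is a smooth complete intersection. Thus $X_\C$ is a hypersurface of $W$ with isolated singularities, of odd dimension $d=n-3$. Let $\mu$ be the sum of their Milnor numbers and $X_t$ a nearby smooth quadric section of $W$. The sequence of vanishing cycles
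$$0\to H_{d+1}(X_t)\to H_{d+1}(X_\C)\to\Z_2^\mu\to H_d(X_t)\to H_d(X_\C)\to0$$
is exact, and the other homology groups of $X_t$ and $X_\C$ agree. Therefore
$$b(X_\C)=n^2-4-\mu+2\rho,$$
where $\rho=b_{n-2}(X_\C)-1$ is the dimension of the kernel of $\Z_2^\mu\to H_d(X_t)$.

If $\mu=0$ we are done. If $\mu=1$, then $X_\C$ belongs to a Lefschetz pencil. The vanishing cycles of such a pencil are conjugate under monodromy, up to sign, and generate the kernel of $H_d(X_t;\Z)\to H_d(W;\Z)=0$ (see \cite{La}). This kernel is free and nonzero, so no vanishing cycle is zero modulo $2$, and $\rho=0$. For $\mu\geq2$ it suffices to prove that $b_{n-2}(X_\C)\leq2$.

Following \cite{Le3}, let $R\subset\RP^{2N-1}$ be the zero set of the real and imaginary parts of the $q_i$. It is a circle bundle over $X_\C$ with even Euler class, so $b_i(R)=b_i(X_\C)+b_{i-1}(X_\C)$. Apply Theorem \ref{AL} to these six real forms. The real part of a complex form of rank $r$ has $r$ positive eigenvalues, so the sets to be considered are $\{\omega\in S^5\subset\C^3\,|\,\rk Q(\omega)>j\}$. They are as follows:
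\begin{itemize}
\item for $j\leq N-3$, the whole sphere;
\item for $j=N-2$, the complement of finitely many circles, so that $E_2^{i,N-2}=0$ for $i\leq3$;
\item for $j=N-1$, the set $\{f\neq0\}$, which is connected and has $H^1=\Z_2$ because $f$ is irreducible;
\item for $j\geq N$, the empty set.
\end{itemize}
The nonzero terms of total degrees $N-1$, $N$ and $N+1$ are thus, respectively,
$$E_2^{6,N-7};\qquad E_2^{6,N-6},\ E_2^{0,N};\qquad E_2^{6,N-5},\ E_2^{2,N-1},\ E_2^{0,N+1}.$$
Each has rank one, except that the first two are absent for $n=4$. In total degree $N$ the limit has rank $b_n(R)=b_n(X_t)+b_{n-1}(X_t)$, which is $1$ for $n\geq6$ and $0$ for $n=4$. This is one less than the rank of $E_2$ in that degree. No differential leaves the last column $i=6$, so some differential from degree $N$ to degree $N+1$ is nonzero. Hence $b_{n-2}(X_\C)\leq b_{n-1}(R)\leq2$.
\end{proof}

\section{Inequalities and constructions of Harnack type}

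For a singular point $P$ of a reduced plane curve we denote by $m_P$, $r_P$, $\mu_P$ and $\delta_P$ its multiplicity, number of branches, Milnor number and delta invariant. We recall (see \cite{Wall}) that $\mu_P=2\delta_P-r_P+1$, that $r_P\leq m_P$ and $\delta_P\geq m_P(m_P-1)/2$, and that $\delta_P$ is at least the sum of the pairwise intersection numbers of the branches.

\begin{lemma}\label{harnack}
Let $\Gamma$ be a reduced real plane curve of degree $d\geq1$, and $\Gamma'$ a smoothing at a set $\cN$ of real nodes. Group the complex irreducible components of $\Gamma$ into classes, by the equivalence relation generated by meeting at a point of $\cN$, and let $c$ be the number of classes. For each singular point $P\notin\cN$ let an integer $1\leq k_P\leq m_P$ be given, with $k_P=1$ if $P$ is a node. Put
$$g_P=\mu_P-k_P+1,\qquad G=\sum_{P\notin\cN}g_P-2(c-1).$$
Then
\begin{equation}\label{eq:harnack}
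\hat b(\Gamma'_\R)+\sum_{P\notin\cN}(k_P-1)\leq d(d-3)+4-G-\overline d.
\end{equation}
If $t$ is the number of ordinary triple points with $k_P=3$, then
\begin{equation}\label{eq:G}
G\geq\tfrac12(c-1)(2d-c-4)-t\qquad\text{and}\qquad G\geq\tfrac13(c-1)(2d-c-6).
\end{equation}
\end{lemma}

\begin{proof}
The space $\Gamma'$ is connected, $b_2(\Gamma')=c$ and $\chi(\Gamma')=3d-d^2+\sum_{P\notin\cN}\mu_P$. Hence
\begin{equation}\label{eq:complex}
b(\Gamma')=d(d-3)+4+2(c-1)-\sum_{P\notin\cN}\mu_P.
\end{equation}
By Smith's inequality, $\hat b(\Gamma'_\R)\leq b(\Gamma'_\R)\leq b(\Gamma')$. For odd $d$, the one-dimensional part of $\Gamma'_\R$ is a cycle meeting a generic line in an odd number of points, so the double covering is nontrivial and we gain $1$. This proves (\ref{eq:harnack}).

Next we compare $g_P=2\delta_P-(r_P-1)-(k_P-1)$ with $\delta_P$. At a node $g_P=\delta_P=1$. At any other double point $\mu_P\geq2$ and $g_P\geq\mu_P-1\geq\lceil\mu_P/2\rceil=\delta_P$. If $m_P\geq4$, then $\delta_P\geq2(m_P-1)$ and again $g_P\geq\delta_P$. If $m_P=3$, then $g_P\geq\delta_P$ unless $\delta_P=r_P=k_P=3$; this is an ordinary triple point, and there $g_P=2$. So $\sum g_P$ is at least $\sum\delta_P-t$, and also at least $\frac23\sum\delta_P$.

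Let $d_1,\ldots,d_c$ be the total degrees of the classes. Different classes meet only outside $\cN$, so B\'ezout's theorem gives
$$\sum_{P\notin\cN}\delta_P\geq\sum_{i<j}d_id_j\geq\tfrac12(c-1)(2d-c),$$
the minimum being attained when all the $d_i$ but one equal $1$. This proves (\ref{eq:G}).
\end{proof}

For later use we define
$$\tau(0)=0,\quad\tau(1)=1,\quad\eta(1)=0,\qquad\tau(d)=d^2-3d+6,\quad\eta(d)=(d-2)^2\quad(d\geq2).$$
The ratio $\eta(d)/d$ is nondecreasing.

\begin{coro}\label{numbers}
The left hand side of (\ref{eq:harnack}) is at most $\tau(d)$. Moreover $\hat b(\Gamma_\R)\leq d+\eta(d)$.
\end{coro}

\begin{proof}
Both statements are clear for $d=1$. Since $c\leq d$, we have $G\geq\frac13(c-1)(c-6)\geq-2$, which gives the first one. For the second, take $\cN=\emptyset$ and all $k_P=1$. The first inequality in (\ref{eq:G}) gives $G+\overline d\geq0$ for $d\geq3$. For conics, $\hat b\leq2$ by inspection.
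\end{proof}

\begin{lemma}\label{finite}
If a reduced real plane curve of degree $N\geq6$ has finitely many real points, then it has at most $(N-1)(N-2)/2$ of them.
\end{lemma}

\begin{proof}
Consider a factor of its equation that is irreducible over $\R$; its degree $d$ is at least two. If the factor is irreducible over $\C$, its real zeros are singular points and there are at most $(d-1)(d-2)/2$ of them. Otherwise they lie on two conjugate curves and there are at most $d^2/4$. Let $\varphi(d)$ be the larger of these two numbers. Since $\varphi(d)/d$ increases for $d\geq2$, the total is at most $\varphi(N)=(N-1)(N-2)/2$.
\end{proof}

To show that our bound is attained, we carry out Harnack's classical construction of curves \cite{Ha} on the level of matrices. We use the chart $\omega=(1,u,y)$ and the line $\ell=\{\omega_3=0\}$, whose preimage in $S^2$ we call the equator. A \emph{region} is a component of the complement of the spectral curve in $S^2$. The signature is the number of positive eigenvalues minus the number of negative ones.

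\begin{lemma}\label{construction}
For every $m\geq1$ there is a real symmetric $m\times m$ matrix $A_m(\omega)$ of linear forms such that the real curve $C_m=\{\det A_m=0\}$ is nonsingular and:
\begin{enumerate}
\item[(a)] $C_m$ consists of $(m-1)(m-2)/2$ ovals disjoint from $\ell$ and one more component. The latter contains a graph $\gamma_m$ over the interval $m<u<m+1$, which crosses $\ell$ transversally at $m$ points. The eigenvalue vanishing along $\gamma_m$ has $y$-derivative of sign $(-1)^{m+1}$.
\item[(b)] The line bundle $\ker A_m$ is orientable on each oval disjoint from $\ell$.
\item[(c)] Where $\omega_3\geq0$ and $\det A_m\neq0$, the signature of $A_m$ differs from $\overline m$ by at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A_1=u+y-\frac32$, and suppose $A_m$ is given. Let $\lambda$ be the eigenvalue vanishing along $\gamma_m$ and $\xi$ a continuous unit eigenvector for it, both defined near $\gamma_m$. Let $u_1<\cdots<u_m$ be the crossing points, and $\xi_i$, $a_i$ the values of $\xi$, $\partial\lambda/\partial u$ at them. The $a_i$ alternate in sign. The affine function $\xi_i^TA_m\xi_j$ on $\ell$ vanishes at $u_i$ and $u_j$. Hence the $\xi_i$ form a basis in which the quadratic form $A_m|_\ell$ is diagonal, with entries $a_i(u-u_i)$.

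Let $g(u)$ be a polynomial of degree $m+1$ with $m+1$ distinct roots in $(m+1,m+2)$, and write
$$\frac{g(u)}{\prod_i(u-u_i)}=l(u)+\sum_i\frac{r_i}{u-u_i},$$
with $l$ affine. The $r_i$ alternate in sign, so after changing the sign of $g$ if necessary we have $r_ia_i<0$ for all $i$. Define $v\in\R^m$ by $v\cdot\xi_i=\sqrt{-r_ia_i}>0$. With $\sigma=(-1)^m$ and $\eps>0$ small, put
$$A_{m+1}=\begin{pmatrix}A_m&\eps v\\ \eps v^T&\sigma y+\eps^2l(u)\end{pmatrix},$$
made homogeneous by means of $\omega_1$. Then $\det A_{m+1}=\sigma y\det A_m+\eps^2F$, where the polynomial $F=(l-v^TA_m^{-1}v)\det A_m$ restricts on $\ell$ to a nonzero multiple of $g$. So $C_{m+1}$ is a nonsingular perturbation of the nodal curve $C_m\cup\ell$.

(a) The arc $\gamma_m$ and the line $\ell$ bound $m-1$ bigons. In the corners of these bigons $\lambda$ and $\sigma y$ have the same sign. At each node, the two sectors where this happens carry different signatures, so the perturbation cannot join them. Hence each bigon produces a new oval. The old ovals persist, and we get $m(m-1)/2$ ovals disjoint from $\ell$. Over $(m+1,m+2)$ the line $\ell$ is displaced to a graph $\gamma_{m+1}$, which crosses $\ell$ at the roots of $g$; the eigenvalue vanishing on it is $C^1$-close to $\sigma y$. Harnack's bound leaves room for no further component.

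(b) Only the new ovals need attention. Fix a bigon, let $\theta$ be the sign of $\lambda$ in its corners, and extend $\xi$ continuously to a neighbourhood of the bigon. We claim that the functional $(x,z)\mapsto\xi\cdot x-\theta z$ on $\R^m\times\R$ is nonzero on $\ker A_{m+1}$ along the whole oval. Away from the corners the kernel is close to the span of $(\xi,0)$ or of $(0,1)$, and the claim is clear. Near the corners the oval lies inside the bigon, and a nonzero vector $(x,z)$ of the kernel satisfies $A_mx+\eps zv=0$. So $z\neq0$ and $\lambda\,\xi\cdot x=-\eps z\,v\cdot\xi$. Since $v\cdot\xi>0$ there, $\xi\cdot x$ has the sign of $-\theta z$. This proves the claim.

(c) Along the half equator $\omega_1\geq0$, the signature of $A_{m+1}$ makes $m+1$ alternating jumps by $\pm2$, and it has opposite values at the two ends. So on the equator it is $\pm1$ if $m+1$ is odd, and $0$ or $\pm2$ if $m+1$ is even. This settles the regions that meet the equator. Any other region in the upper hemisphere lies just inside an old or a new oval. It therefore contains a point, independent of $\eps$, at which the signature of $A_{m+1}$ is that of $A_m$ plus $\sigma$. Since $\overline{m+1}=\overline m+\sigma$, we conclude by induction.
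\end{proof}

\section{The maximal total Betti number for three quadrics}

We can now prove the main theorem. The three forms are completely arbitrary.

\begin{teo}\label{main}
Let $X$ be the intersection of three quadrics in $\RP^n$, with $n\geq5$. Then
$$b(X)\leq\begin{cases}n^2-1&\text{if $n$ is odd},\\ n^2-4&\text{if $n$ is even},\end{cases}$$
and equality is attained for every such $n$.
\end{teo}

\begin{proof}
For the inequality we distinguish three cases, according to the nature of $f$.

\smallskip\noindent\emph{Case 1: $f\equiv0$.} We use two facts from \cite{Le1}. By Lemma 4 and the proof of Theorem 9 there, for a suitable positive definite matrix $P_0$ and small $\eps>0$ the equation $\det(Q(\omega)-\eps P_0)=0$ defines a smooth curve on $S^2$; if it has $o$ ovals, then $b(X)\leq\max(N,N-2+o)$. By Lemma 6 there, a smooth curve cut on $S^2$ by a polynomial of degree $d$ has at most $d(d-2)+2$ ovals. The homogeneous part of degree $N$ of our polynomial is $f\equiv0$, so its degree is at most $n$. Hence
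\begin{equation}\label{eq:zero}
b(X)\leq n^2-n+1,
\end{equation}
which is at most $n^2-4$.

\smallskip
From now on $f\not\equiv0$. If $s=0$, then $T=0$ and $b(X)\leq N$. By Lemma \ref{formula} we may therefore assume that $s$ is even and $s\geq2$.

\smallskip\noindent\emph{Case 2: $f$ has no multiple factors.} Apply Lemma \ref{harnack} to $C$, with $\cN$ the set of removable points, $k_P=\kappa(P)$ for real $P$, and $k_P=1$ otherwise. The sets $D_r$ with $r\geq2$ are finite, and their cardinalities add up to $\sum(k_P-1)$. Lemmas \ref{formula} and \ref{smoothing} give
\begin{equation}\label{eq:reduced}
b(X)\leq n^2+3-s-G-\overline N.
\end{equation}
Since $N\geq6$ and $c\leq N$, we have $G\geq0$ by (\ref{eq:G}).

Let $n$ be odd. If $s\geq4$ we are done. If $s=2$, then exactly two of the $Z_j$ are nonempty and no eigenvalue changes sign. So $f$ does not change sign, and $C_\R$ consists of singular points. By Lemma \ref{finite} we have $T\leq2|C_\R|\leq(N-1)(N-2)$, and Lemma \ref{formula} gives $b(X)\leq N(N-2)=n^2-1$.

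Let $n$ be even, so that $N\geq7$. We are done if $s+G\geq6$, so assume $s+G\leq5$. Then $s$ is $2$ or $4$. If $s=2$, only the middle $Z_j$ is nonempty, so all $k_P$ equal $1$ and $t=0$. The lower bounds in (\ref{eq:G}) are concave in $c$. Evaluating them at $c=2$ and $c=N$, we see that $c\geq2$ would give $G\geq4$ for $s=2$, and $G\geq2$ for $s=4$. Hence $c=1$.

Since $s\leq4$, only the middle eigenvalue takes both signs. By Lemma \ref{smoothing}, the two branches at each removable point are conjugate. So the unique class consists of one component or of two conjugate ones, and since $N$ is odd, $C$ is irreducible. Finally $G=\sum g_P$, with all terms positive. A point of multiplicity at least three has $g_P\geq2$, and $g_P=\mu_P\geq4$ if $k_P=1$; so it would force $s+G\geq6$. Thus Lemma \ref{mild} applies and $b(X)\leq n^2-4$.

\smallskip\noindent\emph{Case 3: $f$ has a multiple factor.} Let $\Gamma$ be the union of the simple components of $C$, and $a\geq0$ its degree. Let $\Gamma_i$ be the multiple components, with their reduced structure. Denote by $d_i$ the degree of $\Gamma_i$ and by $\kappa_i\geq1$ the generic value of $\kappa$ on it; the latter is at most the multiplicity of the component. The union $K_r$ of the $\Gamma_i$ with $\kappa_i\geq r$ is a real curve, of degree $e_r$ say. With $e=e_1\geq1$ we have
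$$a+2e\leq N,\qquad\sum_re_r=\sum_i\kappa_id_i\leq N-a.$$

Choose a minor of $Q(\omega)$ of order $N-\kappa_i$ that does not vanish identically on $\Gamma_i$. At $P\in\Gamma_i$ it vanishes to order at least $\kappa(P)-\kappa_i$. By B\'ezout's theorem,
\begin{equation}\label{eq:jumps}
\sum_i\sum_{P\in\Gamma_i}(\kappa(P)-\kappa_i)\leq\sum_id_i(N-\kappa_i)=eN-\sum_re_r.
\end{equation}

The removable points lie on $\Gamma\setminus K_1$. For the other singular points of $\Gamma$, put $k_P=\kappa(P)$ if $P$ is real and not on $K_1$, and $k_P=1$ otherwise. For $r\geq2$, the set $D_r$ is the disjoint union of $(K_r)_\R$ and a finite set. The cardinalities of these finite sets add up to at most $\sum(k_P-1)$ plus the left hand side of (\ref{eq:jumps}). Moreover $C'_\R$ is the union of $\Gamma'_\R$ and $(K_1)_\R$, whose preimages in $S^2$ have at most $2ae$ common points. By Mayer--Vietoris,
$$\hat b(C'_\R)\leq\hat b(\Gamma'_\R)+\hat b((K_1)_\R)+\max(ae-1,0).$$
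Corollary \ref{numbers} gives $\hat b(\Gamma'_\R)+\sum(k_P-1)\leq\tau(a)$ and $\hat b((K_r)_\R)-e_r\leq e_r\eta(e)/e$. Inserting all this in Lemma \ref{smoothing}, we find $T\leq N(N-3)-\Delta$, where
$$\Delta=N(N-3)-\tau(a)-\max(ae-1,0)-eN-(N-a)\frac{\eta(e)}e.$$
Therefore
\begin{equation}\label{eq:multiple}
b(X)\leq n^2-1-s-\Delta.
\end{equation}
Since $s\geq2$ and $b(X)$ is an integer, it suffices to show that $\Delta\geq-2$ for even $N$, and $\Delta>0$ for odd $N$.

Suppose $a\geq1$. We claim that $\Delta\geq2N-13$, which is enough. For $N=a+2e$, direct substitution gives
$$\Delta=2a-9\quad(a\geq2,\ e=1),\qquad\Delta=2ae+2e-13\quad(a,e\geq2),$$
and $\Delta\geq4e-10$ for $a=1$. In each case $\Delta\geq2a+4e-13$. If $a$ and $e$ are fixed and $N\geq a+2e$ is increased by one, then $\Delta$ increases by $2N-2-e-\eta(e)/e\geq2N-1-2e\geq2$. The claim follows.

Suppose $a=0$. If $e\leq2$, then $\Delta\geq N(N-5)$. If $e\geq3$, then $\Delta=N(N+1-2e-4/e)$, which is positive for $N>2e$ and equals $N-8\geq-2$ for $N=2e$. This completes the proof of the inequality.

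\smallskip\noindent\emph{Equality.} Take $Q(\omega)=A_N(\omega)$ from Lemma \ref{construction}. The $Z_j$ are disjoint unions of circles, and $T$ is the number of circles in $\hat C_N$. By (a), $T=(N-1)(N-2)+2-\overline N$. Let $h$ be the maximum of the signature on the regions. Exactly $h$ eigenvalues vanish somewhere, and each of them changes sign, so $s=2h$. By (c) and the antipodal symmetry, $h=2$ for even $N$, and $h$ is $1$ or $3$ for odd $N$. Thus $\rk E_2$ equals $n^2-1$, $n^2$ or $n^2-4$, for $h=2$, $1$ or $3$ respectively.

The bundles of positive eigenspaces on the two sides of a circle differ by the kernel bundle. Starting from the innermost ovals and using (b), we see that they are orientable along both sides of every circle disjoint from the equator. At most two circles meet the equator. If there are two, they are antipodal, and a region adjacent to both is invariant under the antipodal map, so it has signature zero. On any other region, the bundle is orientable along all boundary circles but at most one, and is therefore orientable.

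For reasons of degree, $d_2$ can be nonzero only on the two rows indexed by the maximum and the minimum of the positive inertia index. They correspond to the signatures $\pm h\neq0$, so $d_2=0$ by Theorem \ref{AL}. The only other differential is $d_3:E_3^{0,j}\to E_3^{3,j-2}$. It requires $\Omega^{j+1}=\emptyset$ and $\Omega^{j-1}=S^2$, so it can occur only for $h=1$, and then it has rank at most one. Hence $b(X)\geq n^2-1$ for odd $n$, and $b(X)\geq n^2-4$ for even $n$.
\end{proof}

\begin{coro}
For $n=1,2,3,4$ the number $B(3,n)$ equals $2,4,8,14$ respectively.
\end{coro}

\begin{proof}
For $n\leq3$ the equations $x_i^2=x_0^2$ define $2^n$ points. If the $q_i$ have a nonconstant common factor, then $X$ is $\RP^n$, a quadric, or the union of a hyperplane and a linear subspace, and $b(X)\leq n+1$. Otherwise B\'ezout's theorem settles $n\leq2$. For $n=3$, cutting with one quadric at a time shows that $X_\C$ consists of a curve of degree $d\leq4$ and at most $8-2d$ points. A connected reduced curve of degree $1,2,3,4$ has total Betti number at most $2,3,5,8$ respectively. Indeed, for plane curves this follows from (\ref{eq:G}) and (\ref{eq:complex}), and a generic projection to the plane only identifies finitely many points, so it does not decrease $b$. Hence $b(X)\leq b(X_\C)\leq8$.

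Let $n=4$. Three pairs of hyperplanes in general position meet in eight lines with twelve nodes. Their union is a connected graph with $12$ vertices and $24$ edges, so it has $b=14$. For the upper bound we go through the previous proof with $N=5$. In Case 1, (\ref{eq:zero}) gives $b(X)\leq13$.

In Case 2, (\ref{eq:reduced}) reads $b(X)\leq18-s-G$. We still have $G\geq0$. For $c\leq4$ use the second inequality in (\ref{eq:G}); for $c=5$ use the first, since five lines have at most two triple points. So we may assume $s=2$ and $G\leq1$. Then $\cN=\emptyset$ and all $k_P$ equal $1$, so (\ref{eq:G}) forces $c=1$ and $\sum\mu_P\leq1$. Lemma \ref{mild} gives $b(X)\leq12$.

In Case 3 the estimates above give $\Delta\geq-3$, so (\ref{eq:multiple}) gives $b(X)\leq14$ if $s\geq4$. If $s=2$, then $T=\hat b(C_\R)$. This is at most $8$ by Corollary \ref{numbers}, because the reduced curve has degree at most four, and so $b(X)\leq11$.
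\end{proof}

\begin{remark}
Smooth intersections of three quadrics with $b(X)=\beta(3,n)$ were constructed by Krasnov \cite{Kr}, through the relation between nets of quadrics and plane curves (see also \cite{DeItKh}). We included Lemma \ref{construction} to have a direct argument for every $n$. The new part of Theorem \ref{main} is the inequality.
\end{remark}

\section{The intersection of $k$ real quadrics}

For $k\geq4$ the spectral variety has singularities that no perturbation removes. We return instead to the set $\{(\omega,[x])\,|\,\sum\omega_iq_i(x)>0\}$, on which the spectral sequence of \cite{AgLe} is built, and estimate the topology of its boundary.

\begin{teo}\label{general}
Let $X$ be the intersection of $k$ quadrics in $\RP^n$, with $2\leq k\leq n$. Then
$$b(X)\leq\sum_{j=0}^k\beta(j,n).$$
In particular, for fixed $k\geq3$,
$$B(k,n)\leq\frac{2^{k-2}}{(k-1)!}n^{k-1}+O(n^{k-2}).$$
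\end{teo}

\begin{proof}
Let $q=(q_1,\ldots,q_k)$ and $U=\RP^n\setminus X$. For small $\eps>0$ the set
$$M=\{(\omega,[x])\in S^{k-1}\times\RP^n\,|\,\omega\cdot q(x)\geq\eps|x|^2\}$$
is a compact manifold whose boundary $Y$ is a regular level set. The fibres of $M\to\RP^n$ are spherical caps centred at $q(x)/|q(x)|$. So $M$ is homotopy equivalent to its image $\{|q(x)|\geq\eps|x|^2\}$, which is a deformation retract of $U$ by semialgebraic triviality.

Let $\rho$ be the rank of $H^*(\RP^n)\to H^*(U)$. Duality and the exact sequence of the pair $(\RP^n,U)$ give
$$b(X)=N+b(M)-2\rho.$$
The $\rho$-th power of the generator of $H^1(\RP^n)$ vanishes on $M$. Hence $H^*(S^{k-1}\times\RP^n)\to H^*(M)$ has rank at most $2\rho$. By excision, $H^*(M,Y)\to H^*(M)$ factors through this map. Lefschetz duality and the exact sequence of $(M,Y)$ then give $b(Y)\geq2b(M)-4\rho$. Therefore
\begin{equation}\label{eq:half}
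b(X)\leq N+\tfrac12b(Y).
\end{equation}

Let $\Sigma_j\subset\CP^j$ be the quadric $\omega_1^2+\cdots+\omega_j^2=\omega_0^2$, and let $Y_j\subset\Sigma_j\times\CP^n$ be a smooth divisor of bidegree $(1,2)$. Its topology does not depend on the choice. The set $Y$ is the real zero set of the form $\omega\cdot q(x)-\eps\omega_0\sum x_i^2$ on $\Sigma_k\times\CP^n$. By Bertini's theorem, a small generic real perturbation of this form has a smooth complex zero set, and it does not change the topology of $Y$. By Smith's inequality, $b(Y)\leq b(Y_k)$.

It remains to compute $b(Y_k)$. Let $L_j\subset\CP^{j-1}\times\CP^n$ be a generic divisor of bidegree $(1,2)$. Its fibres over $\CP^n$ are hyperplanes, except over a smooth intersection of $j$ quadrics, where they are the whole $\CP^{j-1}$. So $\chi(L_j)=(j-1)N+\chi(X_{j,n})$. The projection $\Sigma_j\to\CP^{j-1}$ is a double covering branched along $\Sigma_{j-1}$, and we can take for $Y_j$ the preimage of $L_j$. Thus $\chi(Y_j)=2\chi(L_j)-\chi(Y_{j-1})$, with $Y_0=\emptyset$.

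Put $d=\dim_\C Y_k=n+k-2$, $p=\lfloor k/2\rfloor$ and $p'=\lceil k/2\rceil$. Let $J$ be the set of $1\leq j\leq k$ with $n-j$ odd. The recursion gives
$$\tfrac12(-1)^d\chi(Y_k)=\sum_{j=1}^k\beta(j,n)-2\sum_{j\in J}(N-j)+(-1)^dpN.$$
By the Lefschetz theorem, $Y_k$ has the Betti numbers of $\Sigma_k\times\CP^n$ in degrees below $d$. If $d$ is even, then $b(Y_k)=\chi(Y_k)$, and $J$ has $p$ elements with sum $pp'$. If $d$ is odd, the even Betti numbers of $Y_k$ add up to
$$b(\Sigma_k\times\CP^n)-b_{d+1}(\Sigma_k\times\CP^n)=2p'N-2p'.$$
So $b(Y_k)=-\chi(Y_k)+4p'(N-1)$, and $J$ has $p'$ elements with sum $p'(p+1)$. In both cases
$$\tfrac12b(Y_k)=\sum_{j=1}^k\beta(j,n)-p(N-2p').$$
Since $N\geq k+1\geq2p'$ and $\beta(0,n)=N$, the first statement follows from (\ref{eq:half}). The second follows from (\ref{eq:beta}).
\end{proof}

\begin{remark}\label{rem:conj}
In \cite{Le2} the lower bound $B(k,n)\geq\beta(k,n)$ is deduced from the existence of maximal real complete intersections, which was announced by Itenberg and Viro (it is stated in \cite[Theorem 6.1]{Be}). Granting that statement, Theorem \ref{general} gives $B(k,n)=\beta(k,n)+O(n^{k-2})$ for every $k\geq3$, which is the full conjecture of \cite{Le2}. None of our theorems depends on it.
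\end{remark}

\begin{remark}
The proof of Theorem \ref{general} uses only that the degree of the forms is even. So the zero set in $\RP^n$ of $2\leq k\leq n$ arbitrary real forms of the same even degree satisfies the first inequality of the theorem, with $\beta(j,n)$ now referring to smooth complete intersections of $j$ hypersurfaces of that degree.
\end{remark}

\begin{remark}
The ranks of the integral homology groups are at most the Betti numbers modulo $2$, so all our upper bounds hold for them as well.
\end{remark}

\end{document}
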